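\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GI}{\mathtt{GI}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\sub}{\subseteq}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Isomorphism between profinite groups: a short proof]{A short proof that isomorphism between profinite groups is as complex as graph isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nies showed that isomorphism between countably based profinite groups is Borel equivalent to isomorphism between countable graphs, and that groups of nilpotency class $2$ and exponent any given odd prime suffice for hardness. We give a short proof. A graph is coded into a group defined by one bilinear formula. The vertices reappear as the proper centralisers that are infinite modulo the centre, and two of them are joined when they meet outside the centre. For the upper bound we use the semigroup of cosets of open normal subgroups.
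\end{abstract}

\maketitle

\section{Introduction}

A profinite group is a topological group that is compact, Hausdorff and totally disconnected. Such a group is the inverse limit of its quotients by open normal subgroups. We only consider countably based profinite groups, and isomorphisms between them are understood to be topological. For equivalence relations $E,E'$ on Polish spaces, $E\le_B E'$ means that some Borel map $f$ satisfies $xEy\Leftrightarrow f(x)E'f(y)$ for all $x,y$. The relations are Borel equivalent if also $E'\le_B E$.

Nies \cite{Nies} proved that isomorphism between profinite groups is Borel equivalent to isomorphism between countable graphs. More precisely, it is classifiable by countable structures (Theorem~\ref{thm:upper} below), and every $S_\infty$ orbit equivalence relation reduces to it, even for groups of class $2$ and exponent a given odd prime $p$ (Theorem~\ref{thm:hard}). For finitely generated groups the complexity drops to that of identity on $\RR$ (Theorem~\ref{thm:fg}). Our purpose is to give short direct proofs of these results.

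The main simplification is in the hardness proof. The argument in \cite{Nies}, published by Kechris, Nies and Tent \cite[Section 4]{KNT}, starts from Mekler's reduction to ``nice'' graphs and his groups defined by generators and relations \cite{Mekler}. It forms completions of these groups and derives normal forms and commutator formulas for infinite products. It then identifies the generators by counting, in four cases, the elements modulo the centre that have a given centraliser. An older coding of graphs into profinite groups is due to Cherlin, van den Dries and Macintyre \cite{CDM}; see \cite[Section 28.8]{FJ} and \cite{Ramsey}. It rests on an analysis of the finite quotients of certain subdirect products. Those groups are not nilpotent, so it does not give Theorem~\ref{thm:hard}.

We keep Mekler's idea of letting adjacent vertices commute. However, we arrange that the vertices to be recovered have infinitely many neighbours, while any two vertices have only finitely many in common. An element that involves two vertices then has a finite centraliser modulo the centre, for the simple reason that a linear map to $\FF_p^2$ has a finite kernel (Lemma~\ref{lem:centr}). This replaces the analysis by cases. We also write the group law directly on Cantor space, so that no completions or normal forms are needed.

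Building groups from bilinear maps goes back to Baer \cite{Baer}. He and Qiao \cite{HQ} show that a finite graph is determined by a group obtained in this way. Brachter and Schweitzer \cite{BS} use the sizes of centralisers to recognise vertices in the Mekler groups of certain finite graphs; Lemma~\ref{lem:centr} is an infinite relative of this idea.

The other two proofs are economical versions of known arguments. The semigroup in Section~\ref{s:upper} repackages the complete system of a profinite group from \cite{CDM}; see \cite[1.4]{Chatzidakis}. Structures of cosets are also used for the upper bound in \cite[Section 3.3]{KNT}, and Rosendal and Zielinski \cite{RZi} obtain this bound by a different method. The route taken in Section~\ref{s:fg} is pointed out in \cite{Nies}.

\section{Preliminaries}

\subsection{The space of presentations}
We represent profinite groups as in \cite{Nies}. For $k\le\omega$ let $\hat F_k$ be the free profinite group on generators $x_n$, $n<k$, which converge to $1$ if $k=\omega$ \cite[Section 3.3]{RZ}. If $g_n\to 1$ in a profinite group $G$, then $x_n\mapsto g_n$ extends to a unique continuous homomorphism $\hat F_\omega\to G$. Every profinite group is a quotient of $\hat F_\omega$.

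The closed normal subgroups of $\hat F_k$, with the Hausdorff metric, form a Polish space $\cN(\hat F_k)$. A point $R$ stands for the group $\hat F_k/R$. Being compact and countably based, $\hat F_k$ has only countably many open normal subgroups $L$. For each of them, $R\le L$ is a closed condition on $R$.

All our reductions into this space will be Borel for the following standard reason (compare \cite[Section 2.1]{DDSWY}).

\begin{lemma}\label{lem:Borel}
Let $X$ be a Polish space, and let $R_n\colon X\to\cN(\hat F_k)$ be locally constant maps with $R_{n+1}(x)\le R_n(x)$ for all $n,x$. Then $x\mapsto\bigcap_nR_n(x)$ is Borel.
\end{lemma}

\begin{proof}
By compactness, each open set containing $\bigcap_nR_n(x)$ contains almost all the $R_n(x)$. So $R_n(x)$ converges to this intersection in the Hausdorff metric. A pointwise limit of continuous maps into a metric space is Borel.
\end{proof}

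\subsection{Graph isomorphism}\label{ss:GI}
Graphs are symmetric and irreflexive, and $rAs$ means that $r$ and $s$ are joined in the graph $A$. Let $\GI$ denote isomorphism on the Polish space of graphs with domain $\omega$. It is an orbit equivalence relation of the permutation group $S_\infty$ of $\omega$.

Two classical facts translate between the formulations of the result. Firstly, for each countable signature, isomorphism between structures with domain $\omega$ is Borel reducible to $\GI$; see \cite{FS} or \cite[Section 13.1]{Gao}. Secondly, the orbit equivalence relation of any Borel action of $S_\infty$ on a Polish space is Borel reducible to such an isomorphism relation \cite[Thm.\ 2.7.3]{BK}, and hence to $\GI$.

\section{Isomorphism between finitely generated profinite groups}\label{s:fg}

The topologically finitely generated groups are represented by the points of $\bigsqcup_{k<\omega}\cN(\hat F_k)$. Nothing in this section is needed later.

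\begin{theorem}\label{thm:fg}
Isomorphism between finitely generated profinite groups is Borel equivalent to the identity relation $\id_\RR$.
\end{theorem}

\begin{proof}
As $\RR$ is Borel isomorphic to $2^\omega$, we may work with identity on $2^\omega$. Assign to $\hat F_k/R$ the set of isomorphism types of its finite continuous quotients. This assignment is Borel, since a finite group $Q$ occurs iff $R\le L$ for some open normal $L$ with $\hat F_k/L\cong Q$.

We recall why it is a complete invariant \cite[16.10.7]{FJ}. Suppose $G$ and $H$ are finitely generated and have the same finite continuous quotients. Let $G_n$ be the intersection of the finitely many open normal subgroups of $G$ of index at most $n$, and define $H_n$ likewise. There is a continuous epimorphism $H\to G/G_n$. Its kernel contains $H_n$, because the normal subgroups of $G/G_n$ of index at most $n$ intersect trivially. So $H/H_n$ maps onto $G/G_n$, and by symmetry these finite groups are isomorphic. Next, $G_n/G_{n+1}$ is the intersection of the normal subgroups of $G/G_{n+1}$ of index at most $n$, and similarly for $H$. So each isomorphism $G/G_{n+1}\to H/H_{n+1}$ induces an isomorphism $G/G_n\to H/H_n$. K\"onig's lemma provides a compatible sequence of isomorphisms, whence $G\cong H$.

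For the converse reduction, given a set $P$ of primes, let $m_n$ be the product of its members below $n$. The point $\bigcap_n m_n\hat\ZZ$ of $\cN(\hat F_1)=\cN(\hat\ZZ)$ is a Borel function of $P$ by Lemma~\ref{lem:Borel}. It represents $\prod_{q\in P}\ZZ/q\ZZ$, which has a continuous quotient of prime order $q$ iff $q\in P$.
\end{proof}

\section{An upper bound via semigroups of cosets}\label{s:upper}

For a profinite group $G$, let $M(G)$ be the set of all cosets of its open normal subgroups. It is a countable semigroup under multiplication of subsets, because $(gK)(hL)=ghKL$.

\begin{theorem}\label{thm:upper}
Isomorphism between profinite groups is classifiable by countable structures.
\end{theorem}

\begin{proof}
We first check that $G\cong H$ iff $M(G)\cong M(H)$. The forward implication is clear. For the converse, note that the semigroup $M(G)$ determines the inverse system of finite quotients of $G$:
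\begin{itemize}
\item the open normal subgroups are the idempotents, and $K\le L$ iff $KL=L$;
\item the finite group $G/L$ consists of those $X\in M(G)$ that have $L$ among their powers;
\item for $K\le L$, the natural map $G/K\to G/L$ is $X\mapsto XL$.
\end{itemize}
Hence an isomorphism $M(G)\to M(H)$ is an isomorphism of these inverse systems, and it induces a topological isomorphism between their limits $G$ and $H$.

It remains to obtain the semigroup in a Borel way. For $R\in\cN(\hat F_\omega)$, the semigroup $M(\hat F_\omega/R)$ is isomorphic to the subsemigroup
\[ M_R=\{gL\in M(\hat F_\omega)\colon R\le L\}. \]
On the fixed countably infinite set $D=M(\hat F_\omega)\sqcup\omega$ define a ternary relation
\[ T_R=\{(X,Y,XY)\colon X,Y\in M_R\}. \]
Whether a given triple belongs to $T_R$ is a closed condition on $R$, so the map $R\mapsto(D,T_R)$ is Borel. The elements that occur in some triple are those of $M_R$, and infinitely many elements occur in none. Therefore
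\[ (D,T_R)\cong(D,T_S)\ \Leftrightarrow\ M_R\cong M_S\ \Leftrightarrow\ \hat F_\omega/R\cong\hat F_\omega/S. \qedhere \]
\end{proof}

\section{Borel completeness for groups of class $2$ and exponent $p$}

\begin{theorem}\label{thm:hard}
Let $p$ be an odd prime. Every $S_\infty$ orbit equivalence relation is Borel reducible to isomorphism between profinite groups of nilpotency class $2$ and exponent $p$.
\end{theorem}

\begin{proof}
By Subsection~\ref{ss:GI} it suffices to reduce $\GI$. Let $A$ be a graph on~$\omega$.

\subsection*{The group $G(A)$}
Define a graph $A^*$ on $I=\omega\sqcup(\omega\times\omega)$ by joining each pair $(r,s)$ to $r$, and also to $s$ in case that $rAs$. Let $N_i$ consist of $i\in I$ and its neighbours in $A^*$. Then $N_i\ne I$, and $N_i$ is infinite iff $i\in\omega$. For distinct $r,s\in\omega$ we have
\begin{equation}\label{eq:meet}
N_r\cap N_s=\begin{cases}\{(r,s),(s,r)\}&\text{if }rAs,\\ \emptyset&\text{otherwise.}\end{cases}
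\end{equation}
In particular, $N_i\cap N_j$ is finite for all distinct $i,j\in I$.

Let $V=\FF_p^{\,I}$ and $W=\FF_p^{\,I\times I}$, with the product topologies. Let $G(A)$ be the space $V\times W$ with the multiplication
\[ (a,c)(b,d)=(a+b,\ c+d+\beta(a,b)), \]
where
\[ \beta(a,b)_{ij}=\begin{cases}0&\text{if $i,j$ are joined in $A^*$},\\ a_ib_j&\text{otherwise.}\end{cases} \]
Since $\beta$ is bilinear, this is a group with identity $(0,0)$, and
\[ (a,c)^{-1}=(-a,\,-c+\beta(a,a)),\qquad (a,c)^n=\Bigl(na,\ nc+\tbinom n2\beta(a,a)\Bigr). \]
The operations are continuous, so $G(A)$ is profinite. It has exponent $p$ because $p$ is odd. The subgroup $Z=\{0\}\times W$ is central, and $G(A)/Z=V$ is abelian.

An isomorphism of graphs $A\to B$ extends to an isomorphism $A^*\to B^*$. Permuting the coordinates of $V$ and $W$ accordingly gives a topological isomorphism $G(A)\to G(B)$.

\subsection*{Recovering $A$ from $G(A)$}
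The elements $(a,c)$ and $(b,d)$ commute iff $\beta(a,b)=\beta(b,a)$, that is, iff
\begin{equation}\label{eq:comm}
a_ib_k=a_kb_i\qquad\text{for all $i\in I$ and $k\notin N_i$.}
\end{equation}
Let $a^\perp$ be the subspace of all $b\in V$ that satisfy \eqref{eq:comm}. Thus the centraliser of $g=(a,c)$ satisfies $C(g)/Z=a^\perp$. For $J\sub I$ let $V_J$ be the subspace of vectors that vanish outside $J$.

\begin{lemma}\label{lem:centr}
Let $a\in V$.
\begin{enumerate}
\item[(i)] If $a_i$ is the only nonzero coordinate of $a$, then $a^\perp=V_{N_i}$.
\item[(ii)] If $a$ has at least two nonzero coordinates, then $a^\perp$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The nontrivial equations in \eqref{eq:comm} are $a_ib_k=0$ for $k\notin N_i$.

(ii) Let $a_i,a_j\ne0$ with $i\ne j$. Consider the linear map $a^\perp\to\FF_p^2$ given by $b\mapsto(b_i,b_j)$. If $b$ is in its kernel, then \eqref{eq:comm} gives $a_ib_k=0$ for $k\notin N_i$, and $a_jb_k=0$ for $k\notin N_j$. So the kernel is contained in the finite space $V_{N_i\cap N_j}$.
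\end{proof}

In both cases $a^\perp\neq V$. Hence $Z$ is the centre of $G(A)$, and $G(A)$ has class exactly $2$.

\begin{definition}
Let $H$ be a group with centre $Z(H)$. The vertices of the graph $\Gamma(H)$ are the infinite subgroups of $H/Z(H)$ of the form $C(g)/Z(H)$ with $g\notin Z(H)$. Two distinct vertices are joined if their intersection is nontrivial.
\end{definition}

By Lemma~\ref{lem:centr}, the vertices of $\Gamma(G(A))$ are the subspaces $V_{N_r}$ for $r\in\omega$. For $r\neq s$ the intersection $V_{N_r}\cap V_{N_s}=V_{N_r\cap N_s}$ is finite, so these vertices are distinct. By \eqref{eq:meet}, this intersection is nontrivial iff $rAs$. Thus $\Gamma(G(A))\cong A$. Since $\Gamma(H)$ is defined from the group structure of $H$ alone, we conclude that
\[ A\cong B\ \Leftrightarrow\ G(A)\cong G(B). \]

\subsection*{A Borel presentation of $G(A)$}
Let $I_n$ consist of the numbers less than $n$ and the pairs of such numbers. Keeping only the coordinates in $I_n$ and $I_n\times I_n$ is a continuous homomorphism from $G(A)$ onto a finite group $G_n(A)$. This group depends only on the restriction of $A$ to $\{0,\ldots,n-1\}$.

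Fix a list $e_0,e_1,\ldots$ without repetitions of the unit vectors of $V\times W$. It converges to the identity, so $x_m\mapsto e_m$ defines a continuous homomorphism $\pi_A\colon\hat F_\omega\to G(A)$. The images of the $e_m$ generate $G_n(A)$: those from $W$ generate the image of $Z$, and those from $V$ generate the quotient by it. So $\pi_A$ has dense image, and is onto by compactness.

Let $R_n(A)$ be the kernel of the composite $\hat F_\omega\to G(A)\to G_n(A)$. These kernels decrease with $n$, they are locally constant in $A$, and their intersection is $\ker\pi_A$. By Lemma~\ref{lem:Borel}, the map $A\mapsto\ker\pi_A$ is Borel. As $\hat F_\omega/\ker\pi_A\cong G(A)$, it is the required reduction.
\end{proof}

We used that $p$ is odd only to compute the exponent. For $p=2$ the same proof gives the theorem for groups of class $2$ and exponent $4$.

Theorems~\ref{thm:upper} and~\ref{thm:hard}, together with Subsection~\ref{ss:GI}, yield the main result.

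\begin{corollary}
Isomorphism between countably based profinite groups is Borel equivalent to isomorphism between countable graphs. For each odd prime $p$, the same holds for its restriction to the groups of nilpotency class $2$ and exponent $p$.
\end{corollary}

\end{document}
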